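\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\RT}{{\scriptscriptstyle\rm RT}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\ten}{\mathcal T}

\begin{document}

\title{Cosmic Strings that Survive Racetrack Inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We re-examine racetrack inflation coupled to D3/D7 matter, for which Brax
\emph{et al.}\ found that no cosmic strings survive. The conclusion is reversed
when the warped anti-brane is given its standard coupling to matter,
$V_{\rm up}\propto e^{2K/3}$. For a no-scale K\"ahler potential and any modulus
superpotential, we obtain the tree-level potential exactly. It is controlled by
one scale, $\mu=|\partial_TW|/(3\sqrt{T+\bar T})$. Whenever $\mu<2H$ the U(1) is
restored for all values of the matter fields, while the ground state after
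inflation breaks it. The original racetrack model has $\mu=0.28H$ at its saddle.
No Fayet--Iliopoulos term or mass parameter is needed, and at the $N=2$ value of
the Yukawa coupling $\lambda$ the strings have tension $\pi\mu^2/\lambda^2$. For
canonical matter with K\"ahler potential $k$, a heavy modulus and
$V_{\rm up}\propto e^{pk}$, the symmetry breaking ground state exists precisely
for $1/3<p<3/4$. This window contains the anti-brane value $2/3$ and excludes
the two cases studied before, $p=0$ and $p=1$.
\end{abstract}

\section{Introduction}

In racetrack inflation \cite{rt} the inflaton is the axion of the volume modulus
$T$ in a KKLT compactification \cite{KKLT}. No branes collide at the end, so it
is not obvious that cosmic strings can be produced. Brax, van de Bruck, Davis,
Davis, Jeannerot and Postma \cite{source} studied this question by adding the
light fields of the D3/D7 system \cite{D3D7}: a shift-symmetric singlet $\Phi$
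and a charged pair $\Phi^\pm$. They observed that the moduli sector can break
the U(1) without a Fayet--Iliopoulos (FI) term. In their models, however, the
symmetry is either already broken during inflation or is never broken. They
found the same with $F$-term uplifting, and concluded that no strings remain.
Racetrack models with other matter sectors and uplifts are studied in
\cite{raceD,BO,BCP}. We know of no racetrack model in which the moduli sector
has been shown to produce a surviving network.

Here we give such a model, with the fields and superpotential of \cite{source}.
The decisive ingredient is the matter dependence of the uplift. In
\cite{source} the anti-brane energy depends on $T$ alone. For an anti-brane in a
warped throat it is instead proportional to $e^{2K/3}$, with $K$ the full
K\"ahler potential \cite{KKLMMT,CFNO,BCP}. The two forms agree when the matter
fields vanish, and so give the same inflation. They give scalar masses squared
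that differ by about $2m_{3/2}^2$, which is enough to change the phase
structure.

With the matter fields inside the no-scale logarithm, we solve this phase
structure without expanding in the fields. We prove that a simple inequality,
satisfied by the original racetrack parameters, excludes every U(1)-breaking
stationary point during inflation. We also prove that the Minkowski ground state
after inflation breaks the U(1), and we find its string solutions. The
transition therefore comes after slow roll, too late for the strings to be
diluted. For the canonical K\"ahler potential of \cite{source} we then determine
which uplifts allow this sequence of events.

Several ingredients are known. The anti-brane gives matter a mass squared $2H^2$
\cite{KKLMMT}. A holomorphic term in $K$ generates masses of order $m_{3/2}$
\cite{GM}, with a large $B$-term in KKLT vacua \cite{CFNO}. Trilinear terms can
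break a gauge symmetry \cite{FJR}. Hubble-induced masses have been used to set
the time of string formation in models with an explicit symmetry breaking scale
\cite{Yokoyama}. K\"ahler potentials like ours appear, with an FI term, in
superconformal and no-scale $D$-term inflation \cite{superconf}. The idea of
letting the moduli supply the symmetry breaking scale is that of \cite{source}.

Section~\ref{s:toy} solves the renormalisable theory that describes the strings.
Section~\ref{s:rt} collects what we need about the racetrack and its uplift. The
two are combined in Section~\ref{s:main}, and Section~\ref{s:disc} considers
variations and limitations. We set $8\pi G=1$ and work at tree level.

\section{Strings from a trilinear term}
\label{s:toy}

We start in flat space, with canonical fields $\Phi=\phi+i\alpha$ and $\Phi^\pm$
of charge $0$ and $\pm1$, and gauge coupling $g$. Define
\be
P=\Phi^+\Phi^-,\quad \rho=|\Phi^+|^2+|\Phi^-|^2,\quad
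d=|\Phi^+|^2-|\Phi^-|^2,\quad k=2\alpha^2+\rho ,
\label{defs}
\ee
so that $4|P|^2=\rho^2-d^2$. The potential that will emerge from supergravity is
\be
U_M=\lambda^2\left(|P|^2+|\Phi|^2\rho\right)-2\lambda\mu\re(\bar\Phi P)
+2\mu^2\alpha^2+M^2k+\frac{g^2}{2}d^2 ,
\label{U}
\ee
with $\lambda,\mu>0$. Unless stated otherwise we take
$\beta\equiv\lambda^2/(2g^2)\le1$. This includes $\beta=1$, the value fixed by
the $N=2$ supersymmetry of the D3/D7 system \cite{D3D7}.

There is a flat valley at $\Phi^\pm=\alpha=0$. The masses transverse to it are
\be
m_\pm^2=M^2+\lambda^2\phi^2\pm\lambda\mu|\phi| ,\qquad
m_\alpha^2=2(\mu^2+M^2) .
\label{masses}
\ee
The lowest value of $m_-^2$ along the valley is $-\Delta$, where
$\Delta=\mu^2/4-M^2$. Setting $\rho_0=2\Delta/\lambda^2$, we can rewrite
(\ref{U}) as
\begin{align}
U_M+\frac{\Delta^2}{\lambda^2}={}&\frac{\lambda^2}{4}(\rho-\rho_0)^2
+\rho\left(\lambda|\Phi|-\frac{\mu}{2}\right)^2
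+\lambda\mu\left[\rho|\Phi|-2\re(\bar\Phi P)\right]\nonumber\\
&+2(\mu^2+M^2)\alpha^2+\frac{g^2}{2}(1-\beta)d^2 .
\label{squares}
\end{align}
Assume $\mu^2+M^2>0$. Then every term on the right is non-negative, the third
because $\rho\ge2|P|$.

If $\Delta\le0$, the symmetry cannot break. Under
$\Phi^\pm\to\sqrt\tau\,\Phi^\pm$ the potential is quadratic in $\tau$. The
coefficient of $\tau$ is at least $-\Delta\rho$, and that of $\tau^2$ is at
least $\lambda^2\rho^2/4$. Hence no stationary point has $\rho\neq0$.

If $\Delta>0$, the right side of (\ref{squares}) vanishes exactly at
\be
\Phi=\pm\frac{\mu}{2\lambda},\qquad
|\Phi^+|^2=|\Phi^-|^2=\frac{\rho_0}{2},\qquad P=\pm\frac{\rho_0}{2}.
\label{vac}
\ee
These are the absolute minima. For each sign they form a circle, which is a
gauge orbit, so there are topologically stable strings.

The strings can be found explicitly. Put $\Phi=\mu/(2\lambda)$ and
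$\Phi^+=\bar\Phi^-=f/\sqrt2$ everywhere. The last four terms of (\ref{squares})
then vanish. Being non-negative, they also have zero first variation. What
remains is the Abelian Higgs model with potential
$\lambda^2(|f|^2-\rho_0)^2/4$, so its Nielsen--Olesen vortices \cite{NO} solve
the full field equations.

Let $\ten_n$ be the infimum of the energy per unit length, measured from the
vacuum, over all configurations with flux $2\pi n/g$, $n>0$. We bound it by
Bogomol'nyi's method, in its two-component form \cite{BPS}. The doublet
$\psi=(\Phi^+,\bar\Phi^-)$ has unit charge and $|\psi|^2=\rho$. Up to a total
derivative, $|D_i\psi|^2=|(D_1+iD_2)\psi|^2+gF_{12}\rho$. Keeping only the first
term of (\ref{squares}) and using $\sqrt\beta\le1$, the energy is at least
\be
\int d^2x\left\{\sqrt\beta\,|(D_1+iD_2)\psi|^2
+\frac12\left[F_{12}+\sqrt\beta\,g(\rho-\rho_0)\right]^2
+\sqrt\beta\,g\rho_0F_{12}\right\} .
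\ee
For an upper bound, take for $f$ and the gauge field the critically coupled
vortex. It exists for every $n$ and has energy $2\pi n\rho_0$ at $\beta=1$
\cite{BPS}, and lowering $\beta$ at fixed $g$ and $\rho_0$ lowers its energy.
Therefore
\be
2\pi n\rho_0\sqrt\beta\;\le\;\ten_n\;\le\;2\pi n\rho_0 .
\label{tension}
\ee
At the D3/D7 value $\beta=1$ the bounds coincide, even though (\ref{U}) breaks
supersymmetry.

\section{The racetrack and its uplift}
\label{s:rt}

Write $T=X+iY$ and $s=T+\bar T$. The model of \cite{rt} has $K=-3\log s$,
\be
W_\RT=W_0+Ae^{-aT}+Be^{-bT},
\ee
and an anti-D3 brane in a warped throat. Its potential is
\be
V_0(T)=\frac1{s^2}\left[\frac s3|W_\RT'|^2-2\re(W_\RT'\bar W_\RT)+E\right],
\qquad E>0 .
\label{V0}
\ee
Two functions of $T$ will control the matter sector:
\be
H^2=\frac{V_0}{3},\qquad \mu=\frac{|W_\RT'|}{3\sqrt s}.
\label{muH}
\ee
During slow roll $H$ is the Hubble rate. Where $D_TW_\RT=0$, the scale $\mu$
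equals the gravitino mass $m=|W_\RT|/s^{3/2}$.

Our general results hold for any holomorphic $W_\RT$. As an example we use the
parameters of \cite{rt},
\be
A=\frac1{50},\quad B=-\frac{35}{1000},\quad a=\frac{2\pi}{100},\quad
b=\frac{2\pi}{90},\quad W_0=-\frac1{25000},
\label{bench}
\ee
with $E=4\times4.14668\times10^{-12}$ in our normalisation. According to
\cite{rt}, inflation occurs near the saddle $T_*=123.22$, where
$V_*=1.655\times10^{-16}$, and ends in a Minkowski minimum at
$T_0=96.130\pm22.146\,i$. All numbers below follow by substituting these values
into closed formulae. With $u=aAe^{-aX}$ and $v=b|B|e^{-bX}$,
\be
|W_\RT'|^2=(u-v)^2+4uv\sin^2\frac{(b-a)Y}{2}.
\label{Wprime}
\ee
This gives $|W_\RT'|=9.68\times10^{-8}$ at $T_*$ and $4.61\times10^{-7}$ at
$T_0$. Hence
\be
H_*=7.43\times10^{-9},\qquad \mu_*=0.28\,H_*,\qquad
\mu_0=1.11\times10^{-8}=1.49\,H_* .
\label{numbers}
\ee

We also need a bound between the two points. The strip $X\ge96$, $|Y|\le22.2$
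contains both. There $0<u-v\le1.23\times10^{-7}$, the maximum being at $au=bv$.
Also $uv\le9.06\times10^{-12}$ and $(b-a)|Y|\le0.155$. It follows from
(\ref{Wprime}) that $|W_\RT'|^2\le2.33\times10^{-13}$, so throughout the strip
\be
\mu^2\le2.45\,H_*^2 .
\label{strip}
\ee

Finally we must say how the uplift depends on matter. An anti-brane that does
not intersect the matter branes couples to their fields only through the
supergravity compensator. In the Einstein frame this gives
\be
V_{\rm up}=E\,e^{2K/3},
\label{uplift}
\ee
where $K$ includes the matter fields; see Section~3 of \cite{CFNO}. This is the
familiar scaling $\mathcal V^{-4/3}$ with the physical volume $\mathcal V$
\cite{KKLMMT,BCP}.

\section{String formation after racetrack inflation}
\label{s:main}

We first give the matter fields $C_i=(C,C^+,C^-)$ unit modular weight. This case
is mentioned in \cite{source}, where it is replaced by canonical kinetic terms
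for simplicity. We return to those in Section~\ref{s:p}. With $k$ the quadratic
form in (\ref{defs}), the model is
\be
K=-3\log r,\qquad r=s-\frac13k(C_i),\qquad W=W_\RT(T)+\lambda CC^+C^- ,
\label{model}
\ee
together with the uplift (\ref{uplift}), which equals $E/r^2$. The field space
is $r>0$. There is no FI term.

The K\"ahler metric is $3r^{-2}|dT-k_idC_i/3|^2+r^{-1}\sum_i|dC_i|^2$, where
$k_i=\partial k/\partial C_i$. Let $\sigma=W_\RT'/3$. Since
$D_iW+k_iD_TW/3=W_i+k_i\sigma$, the $F$-term potential is given by
\be
r^2V_F=\frac r3|W_\RT'|^2-2\re(W_\RT'\bar W)+\sum_i|W_i+k_i\sigma|^2 .
\label{VF}
\ee
Adding a nilpotent field $S$ \cite{nilpotent}, with $k\to k+|S|^2$ and
$W\to W+\sqrt E\,S$, would reproduce the uplift from this formula.

Now insert $k_C=\bar C-C$ and $k_\pm=\bar C^\pm$. The terms quadratic in matter
are
\be
|\sigma|^2\Big(\sum_i|k_i|^2-k\Big)=2|\sigma|^2({\rm Im}\,C)^2 .
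\ee
The cubic terms are
\be
2\re\left\{\lambda\bar\sigma C^+C^-\left[-3C+(C-\bar C)+2C\right]\right\}
=-2\re\left(\lambda\bar\sigma\bar CC^+C^-\right).
\ee
The quartic terms are $\sum_i|W_i|^2$, and the $D$-term adds
$r^2V_D=g^2(|C^+|^2-|C^-|^2)^2/2$. Set $C_i=\sqrt s\,\Phi_i$ and absorb the
phase of $\sigma$ in $P$. The complete potential becomes
\be
V=\frac{V_0(T)+U_0(\Phi_i)}{(1-k/3)^2},\qquad k=k(\Phi_i)<3 ,
\label{exact}
\ee
where $U_0$ is (\ref{U}) with $M=0$ and with $\mu=\mu(T)$ from (\ref{muH}). No
expansion has been made.

In the valley $\Phi^\pm=\alpha=0$ we have $V=V_0(T)$, and the kinetic mixing
between $T$ and $C$ vanishes. Every solution of the pure racetrack model is thus
a solution of (\ref{model}), with $C$ an arbitrary real constant. At fixed $T$
the $\Phi_i$ are canonically normalised in the valley. Expanding the denominator
of (\ref{exact}) shows that their masses are (\ref{masses}) with $M^2=2H^2$:
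\be
m_\pm^2=2H^2+\lambda^2\phi^2\pm\lambda\mu|\phi| ,\qquad
m_\alpha^2=2\mu^2+4H^2 .
\label{sugramasses}
\ee
The field $\alpha$, which runs to a Planckian value in \cite{source}, is now
stable wherever $V_0\ge0$. The charged fields are stable for all $\phi$ exactly
when $\mu^2<8H^2$.

\subsection{Symmetry restoration during inflation}
\label{s:during}

Positive masses do not exclude a broken minimum far from the valley. To exclude
one, fix $T$ and $\Phi$ and rescale $\Phi^\pm\to\sqrt\tau\,\Phi^\pm$ in
(\ref{exact}):
\be
V=\frac{N_0+N_1\tau+N_2\tau^2}{(R_0-\tau\rho/3)^2},\qquad
R_0=1-\frac23\alpha^2 .
\ee
The coefficients obey
\begin{gather}
N_0=V_0+2\mu^2\alpha^2\ge3H^2,\qquad
N_2=\lambda^2|P|^2+\frac{g^2}2d^2\ge0,\nonumber\\
N_1=\lambda^2|\Phi|^2\rho-2\lambda\mu\re(\bar\Phi P)\ge-\frac{\mu^2}{4}\rho .
\end{gather}
Inside the field space $\rho/3<R_0\le1$, and so
\be
\left(R_0-\frac\rho3\right)^3\frac{\partial V}{\partial\tau}\bigg|_{\tau=1}
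=\frac23\rho N_0+\left(R_0+\frac\rho3\right)N_1+2R_0N_2
\;\ge\;2\rho\left(H^2-\frac{\mu^2}{4}\right).
\label{mono}
\ee
Suppose that
\be
\mu<2H .
\label{criterion}
\ee
Then $V$ increases strictly along every ray in the charged fields. At $\rho=0$
it also increases strictly with $\alpha^2$. \emph{Wherever (\ref{criterion})
holds, the only stationary points in the matter fields are those of the
symmetric valley, and these are the absolute minima.} This is true for all
$\lambda$ and $g$, and for arbitrarily large $\phi$.

The racetrack saddle satisfies (\ref{criterion}) by a factor of seven; see
(\ref{numbers}). There $m_-^2\ge1.98H_*^2$ for all $\phi$. A small homogeneous
condensate therefore decays at least as fast as $e^{-0.98N}$ over $N$ e-folds,
and so do superhorizon fluctuations.

The symmetry also stays unbroken away from the saddle. By (\ref{strip}),
condition (\ref{criterion}) holds in the whole strip as long as $V_0>0.62V_*$,
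and $m_-^2>0$ as long as $V_0>0.31V_*$. An instability is possible only after
$T$ has lost two thirds of its potential energy, or has passed the position of
the vacuum in $X$ or $Y$. By then it has left the hilltop on which slow roll
takes place.

\subsection{Symmetry breaking after inflation}
\label{s:after}

Let $T_0$ be any non-degenerate Minkowski minimum of $V_0$. There $\mu\neq0$,
since $W_\RT'=0$ would give $V_0=E/s^2>0$. We now minimise over the modulus and
the matter fields together. By (\ref{squares}), $U_0\ge-\mu^4/(16\lambda^2)$,
with equality only at (\ref{vac}). Thus
\be
r^2V\ge\mathcal G(T)\equiv s^2V_0(T)-\frac{|W_\RT'|^4}{1296\lambda^2}.
\label{G}
\ee
The function $s^2V_0$ has a non-degenerate minimum at $T_0$, and the last term
is a perturbation of relative order $\mu^2/\lambda^2$. If $\mu/\lambda$ is small
enough, the implicit function theorem gives a nearby non-degenerate minimum
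$T_1$ of $\mathcal G$. The constant $E$ enters $\mathcal G$ additively, so the
usual tuning of the vacuum energy sets $\mathcal G(T_1)=0$ without moving $T_1$.
For the parameters (\ref{bench}) this changes $E$ by a fraction
$2\times10^{-18}/\lambda^2$, which is irrelevant to inflation for, say,
$\lambda\gtrsim10^{-5}$.

\emph{Hence $V\ge0$ for all $T$ near $T_1$ and all values of the matter fields,
and $V=0$ only at}
\be
T=T_1,\qquad \Phi=\pm\frac{\mu}{2\lambda},\qquad
|\Phi^+|=|\Phi^-|=\frac{\mu}{2\lambda},\qquad P=\pm\frac{\mu^2}{4\lambda^2}.
\label{ground}
\ee
\emph{The Minkowski ground state breaks the U(1).} Combining this with
Section~\ref{s:during}, any history that leads from racetrack inflation to this
ground state passes through a U(1)-breaking transition after slow roll.

The time of the transition depends on the value of $\phi$ left by inflation. As
the oscillations of $T$ die away, the term $2H^2$ in (\ref{sugramasses}) becomes
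negligible and $m_-^2\to-\lambda|\phi|(\mu_0-\lambda|\phi|)$. The valley is then
unstable for
\be
0<|\phi|<\frac{\mu_0}{\lambda}.
\label{window}
\ee
For $\lambda\ll1$ this interval is much wider than the inflationary fluctuations
of $\phi$, which are of order $H_*$. At its centre the growth rate is
$\mu_0/2\simeq0.75H_*$, so the condensate forms in a time of order
$H_*^{-1}\log(1/\lambda)$. The energy released, $\mu_0^4/(16\lambda^2)$, is far
too small to restart inflation in that time. No coherent charged field survived
inflation, so the phase of the condensate is chosen independently in causally
separate regions. These are the conditions of the Kibble mechanism
\cite{Kibble}, and the resulting network is not inflated away.

For $|\phi|>\mu_0/\lambda$ the system waits in the valley, at the positive
energy $\mu_0^4/(16\lambda^2)$. No barrier separates it from (\ref{ground}), and
the transition occurs once $\phi$ drifts into (\ref{window}). We come back to
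this drift in Section~\ref{s:disc}.

The strings are those of Section~\ref{s:toy} with
$\rho_0=\mu_0^2/(2\lambda^2)$. Gravity, the curvature of field space and the
displacement of $T$ in the core give corrections suppressed by $\rho_0$ in
Planck units. From (\ref{tension}),
\be
\sqrt\beta\,\frac{\pi\mu_0^2}{\lambda^2}\le\ten_1\le\frac{\pi\mu_0^2}{\lambda^2},
\qquad\text{and}\qquad
\ten_1=\frac{\pi|W_\RT'|^2}{18g^2(T+\bar T)}\quad\text{for }\beta=1 .
\label{result}
\ee
The tension is set by the modulus and the couplings. For (\ref{bench}) we find
$G\ten_1\le\mu_0^2/(8\lambda^2)\simeq1.5\times10^{-17}/\lambda^2$, with equality
at $\beta=1$.

\subsection{Canonical matter and general lifting}
\label{s:p}

To compare directly with \cite{source}, take its K\"ahler potential and
superpotential, and let the matter coupling of the uplift vary:
\be
K=-3\log s+k(\Phi_i),\qquad W=W_\RT+\lambda_0\Phi P,\qquad
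V_{\rm up}=V_{\rm up}^0(T)\,e^{pk}.
\ee
The anti-brane term of \cite{source} has $p=0$. An $F$-term from a separate
sector is proportional to $e^K$ and has $p=1$. Equation (\ref{uplift}) has
$p=2/3$.

Define $\lambda=\lambda_0/s^{3/2}$, $\ell=\lambda/m$, $c=3-sW_\RT'/W_\RT$ and
$w=\ell\Phi P$, absorbing the phase of $W_\RT$ in $P$. Then
\begin{align}
V_F=m^2e^k\Big[&\tfrac13|c+3w|^2-3|1+w|^2+|\ell P-2i\alpha(1+w)|^2\nonumber\\
&+\sum_\pm|\ell\Phi\Phi^\mp+\bar\Phi^\pm(1+w)|^2\Big].
\label{VFcan}
\end{align}
As in \cite{source} we take $\ell\gg1$. For fields of order $1/\ell$, the
leading terms of the full potential are
\be
V=V_0+U_M\big|_{\mu=m}+2\lambda m\re(\bar c\,\Phi P),\qquad
M^2=\left(\frac{|c|^2}{3}-2\right)m^2+pV_{\rm up}^0 .
\label{Vcan}
\ee
In the valley,
\be
m_\pm^2=M^2+\lambda^2\phi^2\pm|1-c|\lambda m|\phi|,\qquad
m_\alpha^2=2(m^2+M^2).
\label{mcan}
\ee
The charged fields are therefore stable for all $\phi$ exactly when
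$4M^2>|1-c|^2m^2$.

Consider a Minkowski vacuum in the limit of a heavy modulus, where $c\to0$ and
$V_{\rm up}^0=3m^2$. Equation (\ref{Vcan}) reduces to the model of
Section~\ref{s:toy}, with
\be
\Delta=3\left(\frac34-p\right)m^2,\qquad \mu^2+M^2=3\left(p-\frac13\right)m^2 .
\ee
Apart from the marginal point $p=1/3$, there are three regimes.
\begin{itemize}
\item For $p\ge3/4$, (\ref{Vcan}) has no U(1)-breaking stationary point. This
extends the linear stability found in \cite{source} at $p=1$ to a statement
independent of initial conditions.

\item For $1/3<p<3/4$, its absolute minima are the broken vacua (\ref{vac}). The
string tension obeys (\ref{tension}) with $\rho_0=6(3/4-p)m^2/\lambda^2$.

\item For $p<1/3$, $\alpha$ is tachyonic. The energy is lowered by leaving the
small field region along $\rho=0$, where the charged fields become heavy. At
$p=0$ the field stops at $\alpha^2=1/4$, and (\ref{VFcan}) gives
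$m_\pm^2=e^{1/2}m^2[\ell^2(\phi^2+1/4)-1\pm\ell]$. This is the symmetric vacuum
of \cite{source}. It is stable for all $\phi$ exactly when $\ell>2+2\sqrt2$.
\end{itemize}

For the parameters (\ref{bench}) we need not take the heavy modulus limit.
Substitution gives
\be
\begin{array}{c|cccc}
 & c & V_{\rm up}^0/m^2 & M^2/m^2 & |1-c|^2/4\\ \hline
T_* & 2.37 & 2.87 & 2.87p-0.13 & 0.468\\
T_0 & 0.306\pm0.184\,i & 2.958 & 2.958p-1.958 & 0.129
\end{array}
\ee
By (\ref{mcan}), the whole valley is stable at the saddle if $p>0.21$. In the
vacuum, $\alpha$ is stable if $p>0.324$, and the charged fields are tachyonic on
an interval of $\phi$ if $p<0.705$. All three conditions hold for
\be
0.33\le p\le0.70 .
\ee
In this range the matter potential (\ref{Vcan}) at $T_0$ is non-negative at
$\rho=0$ and negative on a bounded, non-empty set. It therefore attains its
minimum with the U(1) broken. The minimum has $|\Phi^+|=|\Phi^-|$, which
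optimises both the quartic and the cubic terms at fixed $\rho$.

The range includes $p=2/3$. So in the model of \cite{source} itself, replacing
the uplift by (\ref{uplift}) is enough to make the symmetric phase stable during
inflation and unstable afterwards.

\section{Discussion}
\label{s:disc}

We have shown that the moduli sector can keep the U(1) unbroken during racetrack
inflation and break it afterwards. The prompt transition requires $\phi$ to lie
in (\ref{window}), because the shift symmetry leaves $\phi$ without a potential.
That symmetry is already violated by $\lambda$, so it is natural to ask what a
small additional violation does.

In (\ref{model}), replace $k$ by
$|C|^2-\chi\re(C^2)+|C^+|^2+|C^-|^2$, so that $\chi=1$ is the previous model.
Now $k_C=\bar C-\chi C$, and the steps following (\ref{VF}) again give
(\ref{exact}). The scale becomes $\mu=\chi|W_\RT'|/(3\sqrt s)$, and in $U_0$
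\be
2\mu^2\alpha^2\;\to\;\mu^2\left[\delta\,\phi^2+(2-\delta)\alpha^2\right],\qquad
\delta=1-\frac1\chi .
\ee
Take $1<\chi\le4$. Since $N_0\ge3H^2+\delta\mu^2\phi^2$ and
$R_0\le1+(\chi-1)\phi^2/3$, the bound (\ref{mono}) gains a term
$\rho\mu^2\phi^2(\chi-1)(4-\chi)/(6\chi)\ge0$. Condition (\ref{criterion}) thus
still restores the U(1).

After inflation, any sub-Planckian $\phi$ is now pulled towards the origin.
Moreover, \emph{every Minkowski minimum breaks the U(1)}. Indeed, such a minimum
is also a local minimum of $r^2V$, with value zero. If it had $\rho=0$, then
$E>0$ would force $\mu\neq0$, and hence $\Phi=0$. But along $\alpha=d=0$,
$P=\mu\phi/\lambda>0$, we have
\be
U_0=-(1-\delta)\mu^2\phi^2+2\lambda\mu\phi^3 ,
\ee
which is negative for small $\phi$. So the origin is not a minimum. A broken
ground state does exist: $U_0$ grows in every direction, and by scaling its
minimum is a negative multiple of $\mu^4/\lambda^2$, so the argument after
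(\ref{G}) applies. For $\chi$ slightly below one, the broken vacuum persists as
a local minimum because it is non-degenerate, but a large $\phi$ is pushed
outwards. The sign of $\chi-1$ depends on loop corrections and on the
ultraviolet completion, and we have not determined it.

The two signs in (\ref{ground}) might suggest domain walls. For $\chi=1$ and
$H_*\ll|\phi|<\mu_0/\lambda$, inflation selects one sign over the observable
universe. On the surface $\phi=0$ we have $U_0\ge(\lambda|P|-\mu|\alpha|)^2\ge0$,
so at fixed $T$ a homogeneous field that has fallen below the valley cannot
cross to the other sign. We therefore expect no walls in this case. If $\phi$
oscillates through zero before the transition, the question needs a separate
study.

Our statements about the potential and the tension are analytic results in
four-dimensional supergravity. The passage from the phase transition to a
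network rests on the standard Kibble argument, and we have not computed the
initial string density. Like \cite{source}, we neglect any dependence of $A$ and
$B$ on the brane position, and we do not claim a complete string embedding.

For $\lambda\ge10^{-3}$ the example has $G\ten_1\lesssim1.5\times10^{-11}$. This
is well below the CMB limit of order $10^{-7}$ \cite{Planck}, while LISA is
forecast to reach about $10^{-17}$ for Nambu--Goto networks \cite{LISA}. The
example inherits the spectral index $n_s\simeq0.95$ of \cite{rt}, which is below
the measured $0.965\pm0.004$ \cite{Planck}. Equations (\ref{exact}),
(\ref{criterion}) and (\ref{result}) do not depend on the form of $W_\RT$,
however. For any other superpotential, the order of the two phases can be read
off by comparing $\mu$ with $H$ along the inflationary trajectory.

In summary, the absence of strings found in \cite{source} is a property of the
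uplifts considered there. With the standard coupling of a warped anti-brane, the
same fields and superpotential give an unbroken U(1) during racetrack inflation
and a broken one in the vacuum, with strings whose tension is set by the volume
modulus.

\end{document}
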